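# On the isotropy of the locus of higher order jets of entire curves

Claude

*Autonomous unpublished manuscript*

*Abstract.* We show that the entire curves of a complex projective manifold lie in the leaves of finitely many algebraic foliations. These leaves can be chosen so that every germ of curve drawn in them satisfies all the equations given by negatively twisted jet differentials. As a consequence, Demailly's theorem on the locus of higher order jets holds without any positivity assumption on exterior powers of the cotangent bundle, under a hypothesis that is optimal for global jet differentials. For instance, a single negatively twisted symmetric differential whose symbol contains no line confines the entire curves, outside a proper subvariety, to finitely many foliations by curves.

*Keywords.* Entire curve, jet differential, Semple bundle, foliation, movable class, Harder–Narasimhan filtration, holomorphic Morse inequalities.

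*MSC classification 2020.* 32Q45, 32H30, 32M25.

## 1. Introduction and main results

Let $X$ be a complex projective manifold of dimension $n$, and let $A$ be an ample line bundle. The Green–Griffiths–Lang (GGL) conjecture predicts that if $X$ is of general type, one proper subvariety contains all entire curves, i.e. all nonconstant holomorphic maps $f:\mathbb C\to X$.

The main general tool is the fundamental vanishing theorem ([GGr80], [Dem97]): each jet differential $Q\in H^0(X,E^{\rm GG}_{k,m}T_X^*\otimes A^{-1})$ gives an equation $Q(f;f',\dots,f^{(k)})=0$. The difficulty is to know how many of these equations are independent.

Let $(X_k,V_k)$ be the Semple tower of $X$. An irreducible subvariety $Z\subset X_k$ has an induced directed structure $W$, equal to $T_Z\cap V_k$ at general points. Demailly proved the following.

**1.1. Theorem** ([Dem21, Theorems 1.3 and 7.4], absolute case). *Assume that $S^m(\Lambda^pT_X^*)\otimes A^{-1}$ is generated by global sections outside a subvariety $\Sigma\subsetneq X$, for some $m>0$. Then there are an integer $k$ and finitely many induced directed subvarieties $(Z,W)\subset(X_k,V_k)$, with $\operatorname{rank}W\le p-1$, such that the $k$-jet of every entire curve not contained in $\Sigma$ is tangent to one of them.*

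For $p=2$ these structures are foliations by curves. Their dynamics has recently been used by Guo, Hou and Xie [GHX26a] to prove the GGL conjecture for surfaces. Qin and Tian [QTi26] extended this, assuming a reduction theorem for singularities of foliations, to manifolds satisfying a curvature condition on $\Lambda^2T_X$ outside a curve.

Our goal is different. We replace the hypothesis of Theorem 1.1, for every $p$, by a structure theorem that holds on all projective manifolds.

**1.2. Definition.** *A germ of submanifold $S\subset X$ is* isotropic *if*

(a) *every section of $E^{\rm GG}_{k,m}T_X^*\otimes A^{-1}$, $k,m\ge1$, vanishes on all germs of curves in $S$;*

(b) *every section of $(T_X^*)^{\otimes m}\otimes A^{-1}$, $m\ge1$, induces the zero tensor on $S$.*

**1.3. Main theorem.** *Let $X$ be any projective manifold. There are finitely many morphisms $\pi_\alpha:Z_\alpha\to X$ from projective manifolds, possibly singular algebraic foliations $\mathcal F_\alpha$ on $Z_\alpha$, and dense Zariski open sets $Z_\alpha^\circ$, with the following properties.*

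(a) *On $Z_\alpha^\circ$, the foliation is regular, the restriction of $d\pi_\alpha$ to $\mathcal F_\alpha$ has constant rank $s_\alpha$, and $\pi_\alpha$ maps every germ of leaf onto an isotropic germ.*

(b) *Every entire curve of $X$ lifts to a curve in some $Z_\alpha$ that meets $Z_\alpha^\circ$ and is tangent to $\mathcal F_\alpha$. Here a curve $f$ that extends to $\mathbb P^1$ is first replaced by $f\circ\exp$.*

Thus a nonlinear equation leaves only as much room for entire curves as there are submanifolds on which it vanishes identically. Theorem 1.1 improves as follows.

**1.4. Theorem.** *The conclusion of Theorem 1.1 holds as soon as $X\smallsetminus\Sigma$ contains no isotropic germ of dimension $p$. In particular, it holds if for each $x\notin\Sigma$ and each $p$-plane $U\subset T_{X,x}$, some section of some $(T_X^*)^{\otimes m}\otimes A^{-1}$ is nonzero on $U$.*

Theorem 1.1 is the case where these tensors are taken in $S^m(\Lambda^pT_X^*)$. But one equation can now be enough.

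**1.5. Corollary.** *Let $n\ge3$ and $\omega\in H^0(X,S^mT_X^*\otimes A^{-1})$. If at one point $x$ the hypersurface $\{\omega_x=0\}\subset P(T_{X,x})$ contains no linear $\mathbb P^{p-1}$, then the conclusion of Theorem 1.1 holds for some $\Sigma\subsetneq X$. One can take*

(a) $p=2$ *if this hypersurface contains no line, as happens for a general form of degree $m\ge 2n-4$;*

(b) $p=\lfloor n/2\rfloor+1$ *if it is smooth and $m\ge2$;*

(c) $p=n-1$ *if $\omega_x$ has no linear factor.*

The hypothesis of Theorem 1.4 is strictly weaker than that of Theorem 1.1, and it is optimal for global jet differentials (Remarks 6.3 and 6.4). We do not prove that the leaves containing entire curves are algebraic. The GGL conjecture therefore remains open, even under the hypothesis of Theorem 1.1 with $p=2$. We only treat the absolute case $V=T_X$.

We use Harder–Narasimhan filtrations along movable classes, as suggested in [Dem21, Remark 7.5], but over the whole differential field generated by the curves. The main point is that on a non-uniruled manifold, the forms of positive slope and all their derivatives span a finite dimensional space.

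Section 3 derives a degree inequality from the Morse estimates of [Dem11], in the style of Faltings and Wüstholz [FWu94]. A related inequality appears in [GHX26b], and the use of the first nonzero normal coefficient of a jet differential appears in [QTi26]. Section 4 adapts the algebraicity arguments of Bost [Bos01], Bogomolov–McQuillan [BMQ16] and Campana–Păun [CPa19].

## 2. Degrees and slopes over a field

Let $K\supset\mathbb C$ be a field. A *model* is a projective manifold $Y$ with an inclusion $\mathbb C(Y)\subset K$. We also call it a model of the subfield $\mathbb C(Y)$. A model $Y'$ is *above* $Y$ if $\mathbb C(Y)\subset\mathbb C(Y')$ and this inclusion comes from a morphism. Any two models have a third one above both.

**2.1. Definition.** *A* degree *on $K$ assigns a real number to each line bundle on each model. It is additive, invariant under pull-back, and nonnegative on effective divisors.*

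On each model, a degree is the intersection with a movable class [BDPP13]. This is the geometric form of a globally valued field in the sense of Ben Yaacov and Hrushovski.

A *bundle* is a vector bundle on a model, identified with its pull-backs. We use the same letter for its generic fiber tensored with $K$. A $K$-subspace defines a $K$-point of a Grassmann bundle, hence a subbundle on a higher model. Thus all subspaces and quotients are again bundles and have degrees. Note that the spaces $T_Y$ and $\Omega_Y=T_Y^*$ depend only on $\mathbb C(Y)$, whereas the degrees of their subspaces depend on $Y$.

Put
$$\mu_{\max}(E)=\sup_{0\ne U\subset E}\frac{\deg U}{\dim U},\qquad \mu_{\min}(E)=-\mu_{\max}(E^*).$$
The supremum is not $+\infty$, since $E$ embeds in a sum of copies of an ample line bundle.

An effective divisor of degree zero is called *negligible*. A vector, a jet, or a $K$-linear map of bundles is *bounded* if, on some model, it is regular outside a negligible divisor. Taking determinants shows that a bounded map $u:E\to E'$ satisfies
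$$\deg(E/\ker u)\le\deg u(E).\tag{2.2}$$
In particular, $u=0$ if $\mu_{\min}(E)>\mu_{\max}(E')$.

**2.3. Lemma.** (a) *One has $\mu_{\max}(E\otimes E')\le\mu_{\max}(E)+\mu_{\max}(E')$.*

(b) *For $t\in\mathbb R$, the function $\varphi_t(U)=\deg U-t\dim U$ attains its maximum at a subspace $E^{\ge t}\subset E$ such that*
$$\mu_{\min}(E^{\ge t})\ge t>\mu_{\max}(E/E^{\ge t}).$$
*Bounded maps send $E^{\ge t}$ into $E'^{\ge t}$.*

*Proof.* (a) The degree of a coherent subsheaf of $E$ on a model is at most the degree of its generic fiber, in the above sense. Given a subspace of $E\otimes E'$, go to a model where it is a subbundle. Then apply the additivity of $\mu_{\max}$ under tensor products for a movable class [GKP16, Theorem 4.2].

(b) By (2.2), $\varphi_t(U+U')+\varphi_t(U\cap U')\ge\varphi_t(U)+\varphi_t(U')$. Let $M=\sup\varphi_t$, and let $r$ be the largest dimension in which this supremum is approached. Choose $\eta>0$ with $\varphi_t\le M-2\eta$ in dimensions $>r$.

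Two subspaces of dimension $r$ with $\varphi_t>M-\eta$ have a sum with $\varphi_t>M-2\eta$, so they are equal. Hence the supremum is attained at a unique subspace $E^{\ge t}$ of dimension $r$. Its quotients have $\varphi_t\ge0$, and the nonzero subspaces of $E/E^{\ge t}$ have $\varphi_t\le-2\eta$. The last assertion follows from (2.2). ∎

## 3. Bounded derivations and Morse inequalities

Let $D$ be a $\mathbb C$-derivation of $K$. For each model $Y$, the Taylor expansion $g\mapsto\sum D^ig\,u^i/i!$ defines a $K$-point of the jet bundle $J_kY$, the *$k$-jet of $D$*.

We assume that $D$ is *bounded*, meaning that it is a bounded vector of $T_Y$ for every $Y$. Then all its jets are bounded. Indeed, if the $k$-jet is a morphism $Y'\smallsetminus N\to J_kY$ with $N$ negligible, the $(k+1)$-jet is the image of the bounded vector $D\in T_{Y'}$ under its differential.

Let $\mathcal L$ be the Lie derivative on $\Omega_{K/\mathbb C}$, given by $\mathcal L(h\,dg)=Dh\,dg+h\,dDg$. Fix a model $Y$ of positive dimension. Let $K_j$ be the field generated by the $D^ig$, for $g\in\mathbb C(Y)$ and $i\le j$. Let $M_j$ be the $K$-span of $dK_j$, with $M_{-1}=0$. The maps
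$$\mathcal L:M_j/M_{j-1}\longrightarrow M_{j+1}/M_j\tag{3.1}$$
are linear and surjective, hence bijective for all $j\ge j_0$, for some $j_0\ge1$.

If $Z$ is a model of $K_j$ and $i\le j$, we write $\operatorname{gr}_i^Z$ for $M_i/M_{i-1}$, viewed as a subquotient of the bundle $\Omega_Z$.

**3.2. Lemma.** (a) *There is a model $Z$ of $K_j$ with the following property. If $P\subset\Omega_Y$ and $U\subset\Omega_Z$ are subspaces with $\mathcal L^iP\subset U$ for all $i<j$, then $\mathcal L^j:P\to\Omega_Z/U$ is linear and bounded.*

(b) *Let $Z$ be any model of $K_j$ and let $i<j$. There is a model $Z'$ of $K_j$ above $Z$ such that $\mathcal L:\operatorname{gr}_i^Z\to\operatorname{gr}_{i+1}^{Z'}$ is bounded.*

*Proof.* (a) Choose $Z$ so that the $j$-jet of $D$ is a morphism to a compactification of $J_jY$ over $Y$. A local section of $P$ is $\sum h_l\,dz_l$, where the $z_l$ are local coordinates on $Y$ and the $h_l$ are regular on an open set of a fixed higher model. Its image under $\mathcal L^j$ is
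$$\sum_{l,i}\binom ji D^{j-i}h_l\;dD^iz_l .$$
Since the jets of $D$ on both models are bounded, this is a regular section of $\Omega_Z$ outside a fixed negligible divisor.

(b) The linear form $\omega\mapsto\omega(D)$ on $M_i\subset\Omega_Z$ is bounded. It is defined over $K_j$ because $i<j$. Choose $Z'$ on which $M_{i-1}$ and $M_i$ are subbundles and the indeterminacy of this form is resolved. Its polar divisor $N\subset Z'$ is then negligible.

A local section $\omega$ of $M_i$ gives a regular $1$-form on an open set of $Z'$, and
$$\mathcal L\omega=\iota_Dd\omega+d(\omega(D)).$$
The first term is regular wherever $D\in T_{Z'}$ is regular, and the second is regular outside $N$. ∎

**3.3. Proposition.** *If $j\ge j_0$, then $\deg\operatorname{gr}_j^Z\le0$ for every model $Z$ of $K_j$.*

*Proof.* Put $d=\dim Z$ and $q=\dim M_{j-1}$. We may assume $0<q<d$. Since $DK_{j-1}\subset K_j$, there is a basis $\omega_1,\dots,\omega_d$ of rational $1$-forms on $Z$ whose first $q$ elements span $M_{j-1}$, with
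$$\omega_i(D)=0\quad(i<q),\qquad \omega_q(D)\in\{0,1\}.$$
Let $L_1,\dots,L_d$ be the graded line bundles of the corresponding flag of $\Omega_Z$. We must show that $\sum_{i\le q}\deg L_i\ge\deg K_Z$.

*First step: coordinates.* The functions $\xi_{s,i}:\gamma\mapsto(\omega_i(\gamma'))^{(s-1)}(0)$, $1\le s\le k$, are coordinates of weight $s$ on the generic fiber of $J_kZ$. At the jet of $D$ they take the values $D^{s-1}(\omega_i(D))$.

For $i>q$, the differentials of these values are congruent to $\mathcal L^s\omega_i$ modulo $M_{j+s-1}$. By (3.1), these values are algebraically independent over $K_j$.

Call a variable *normal* if its value is zero. The normal variables are the $\xi_{s,i}$ with $i\le q$, except possibly $\xi_{1,q}$. A nonzero weighted homogeneous polynomial over $K_j$ in the other variables does not vanish at the jet of $D$.

*Second step: counting monomials.* Let $R$ be the number of monomials $\prod\xi_{s,i}^{a_{s,i}}$ of weight $m$. Put
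$$h_k=1+\tfrac12+\dots+\tfrac1k,\qquad c=\frac{mh_k}{kd}.$$
We first let $m\to\infty$ through sufficiently divisible values, and then $k\to\infty$. Constants $C$ are independent of $k$ and $m$.

For a uniformly chosen monomial, the vector $(s\,a_{s,i}/m)$ equidistributes on a simplex. Its limit law is that of $(e_{s,i}/\sigma)$, where the $e_{s,i}$ are independent exponential variables of mean $1$ and $\sigma$ is their sum. For fixed $0<\eta<1$ we get
$$\mathbf E\Big(\sum_{s,i}a_{s,i}\Big)^{2d}\le Cc^{2d},\tag{3.4}$$
$$\mathbf P\Big(\sum_sa_{s,i}>(1+\eta)c\Big)=o(1),\tag{3.5}$$
$$\mathbf P\Big(\sum_{s\ge2}a_{s,i}<(1-\eta)c\Big)=o(k^{-d}).\tag{3.6}$$

Indeed, (3.4) follows from Minkowski's inequality and $\mathbf E(e_{s,i}/\sigma)^{2d}\le(2d)!/(kd)^{2d}$. The probability that $\sigma/kd$ deviates from $1$ by a fixed amount is exponentially small in $k$. So (3.5) follows from the bounded variance of $\sum_se_{s,i}/s$. Finally, for every $\lambda>0$,
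$$\mathbf P\Big(\sum_{s\ge2}\frac{e_{s,i}}s<(1-\tfrac\eta2)h_k\Big)\le e^{\lambda(1-\eta/2)h_k}\prod_{s=2}^k\Big(1+\frac\lambda s\Big)^{-1}=O(k^{-\lambda\eta/2}),$$
which gives (3.6).

*Third step: an auxiliary section.* Fix $H$ ample with $T_Z\otimes H$ globally generated, and put $\Lambda=\varepsilon H-K_Z$ with $\varepsilon\in\mathbb Q_{>0}$. Since $K_Z+\Lambda$ is ample, Demailly's estimate ([Dem11, §2], for the nonsingular structure $V=T_Z$) gives a constant $\beta>0$ such that
$$h^0(Z,\mathcal E)\ge\beta Rc^d,\qquad \mathcal E=E^{\rm GG}_{k,m}T_Z^*\otimes\mathcal O(c\Lambda),\quad m\gg k\gg1.\tag{3.7}$$

Expand a section of $\mathcal E$ in the variables $\xi_{s,i}$. The $s$-th derivative of a local coordinate is a polynomial in these variables, with poles of order at most $Cs$ along a fixed divisor. Each coefficient of the section thus has poles of order at most $Cm$, and its vanishing imposes at most $Cm^d$ linear conditions. By (3.6), $o(Rc^d)$ conditions ensure that all monomials of the section satisfy
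$$\sum_{s\ge2}a_{s,i}\ge(1-\eta)c\qquad(1\le i\le q).\tag{3.8}$$

Next, $\mathcal E$ is filtered by the bundles $S^{l_1}\Omega_Z\otimes\dots\otimes S^{l_k}\Omega_Z\otimes\mathcal O(c\Lambda)$, with $\sum sl_s=m$. A subsheaf of rank $r_l$ of such a bundle embeds in $r_l$ copies of $\mathcal O(|l|H+c\Lambda)$. By Cauchy–Schwarz and (3.4), a subsheaf of rank $r$ of $\mathcal E$ therefore satisfies
$$h^0\le C\sum_lr_l(|l|+c)^d\le C\sqrt{rR}\,c^d.$$
By (3.5), the sections all of whose monomials have normal degree $>(1+\eta)qc$ form a space of dimension $o(Rc^d)$.

Comparing with (3.7), we find a section $Q\ne0$ satisfying (3.8) whose lowest normal degree $e$ is at most $(1+\eta)qc$.

*Fourth step: the leading Taylor term.* By the first step, $Q$ vanishes to order exactly $e$ at the jet of $D$, along the fiber of $J_kZ\to Z$. Its Taylor term of order $e$ is a nonzero element of $S^e\Omega_{J_kZ/Z}\otimes\mathcal O(c\Lambda)$. This element is bounded, because $J_kZ\to Z$ is smooth and the jet of $D$ is bounded.

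Filter $\Omega_{J_kZ/Z}$ by the order of the jets, and refine by our flag. The basis $d\xi_{s,i}$ is adapted to this filtration, and the graded line of index $(s,i)$ is $L_i$. Take the leading term for the induced lexicographic filtration of the symmetric power. We obtain a nonzero bounded element of
$$L_1^{\nu_1}\otimes\dots\otimes L_q^{\nu_q}\otimes\mathcal O(c\Lambda),\qquad \nu_i\ge(1-\eta)c,\quad\sum\nu_i=e\le(1+\eta)qc.$$
This line bundle has nonnegative degree, and $|\nu_i/c-1|\le2q\eta$. Divide by $c$ and let $\eta,\varepsilon\to0$. ∎

## 4. Prolongation of the positive part of the tangent bundle

We first describe the jets of a singular foliation in terms of vector bundles.

**4.1. Lemma.** *Let $\mathcal F$ be a foliation on a model $B$, and let $\ell\ge1$. There are birational morphisms of models $Y_0\to Y_1\to\dots\to Y_\ell=B$ such that $\mathcal F\subset T_{Y_i}$ becomes a subbundle $G_i$ on $Y_{i-1}$. There is also a tower*
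$$\mathcal J_\ell\to\dots\to\mathcal J_1=G_1\to Y_0,$$
*where $\mathcal J_i\to\mathcal J_{i-1}$ is an affine bundle under $G_i$, with a morphism $\mathcal J_\ell\to J_\ell B$. Over a dense open set, this morphism identifies $\mathcal J_\ell$ with the $\ell$-jets tangent to $\mathcal F$.*

*Proof.* Choose the $Y_i$ by resolving maps to Grassmann bundles. Suppose that $\mathcal J_i\to J_iY_i$ is constructed, and let $\gamma$ be the $i$-jet attached to a point of $\mathcal J_i$. The $(i+1)$-jets $\delta$ in $Y_{i+1}$ that extend the image of $\gamma$ form an affine space under $T_{Y_{i+1}}$.

The velocity $\delta'(u)$ has a class in $\gamma^*(T_{Y_{i+1}}/G_{i+1})$, defined modulo $u^{i+1}$. This class vanishes modulo $u^i$ over a dense open set of $\mathcal J_i$, hence everywhere. The vanishing of its last coefficient defines an affine bundle $\mathcal J_{i+1}$ under $G_{i+1}$. ∎

In the rest of this section and in the next one, $X$ is a fixed model. Let $F\subset K$ be a finitely generated field containing $\mathbb C(X)$, and let $t\ge0$.

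The subspace $T_Y^{\ge t}$ can only decrease when a model $Y$ of $F$ is replaced by a higher model of $F$. It is thus equal to a fixed subspace $G^t(F)\subset\operatorname{Der}(F,K)$ on all sufficiently high models of $F$. By (2.2), $\mu_{\min}(G^t(F))\ge t$ on every model of $F$.

The *$t$-prolongation* of $F$ is the field of definition $F'\supset F$ of this subspace.

We say that $F$ is *admissible* if, on its sufficiently high models $Y$, all subspaces of $\ker(T_Y\to T_X)$ have degree $\le0$. The field $\mathbb C(X)$ is admissible.

**4.2. Lemma.** *Let $F'$ be the $t$-prolongation of $F$. Choose a sufficiently high model $Y$ of $F$, and then a sufficiently high model $Y'$ of $F'$.*

(a) *All subspaces of $\ker(T_{Y'}\to T_Y)$ have degree $\le0$. If $F$ is admissible, so is $F'$.*

(b) *If $\omega\in G^t(F)^\perp$ has its coefficients in $F'$, then $d\omega$ vanishes on $G^t(F')$.*

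*Proof.* Put $G=G^t(F)$ and $G'=G^t(F')$.

(a) The model $Y'$ maps birationally onto a subvariety of the Grassmann bundle of $T_Y$. So the kernel has a bounded injection into $\operatorname{Hom}(G,T_Y/G)$, whose maximal slope is negative by Lemma 2.3. Admissibility follows from (2.2).

(b) The image of $G'$ in $T_Y$ lies in $G$, so $\omega$ vanishes on $G'$. Hence $\omega\mapsto d\omega|_{G'}$ is linear. As $G^\perp\subset\Omega_Y$ is a subbundle on $Y'$, this gives a bounded map $G^\perp\to\Lambda^2G'^*$. It is zero, because $\mu_{\min}(G^\perp)>-t\ge-2t\ge\mu_{\max}(\Lambda^2G'^*)$. ∎

**4.3. Proposition.** *Assume that $X$ is not uniruled. For every admissible field $F$ and every $t>0$, there is a model $Y$ with $F\subset\mathbb C(Y)$ and $\mu_{\max}(T_Y)<t$.*

*Proof.* Let $F=F_0\subset F_1\subset\cdots$ be the successive $t$-prolongations. Choose inductively sufficiently high models $B_N$ of $F_N$. It is enough to show that some $G^t(F_N)$ is zero. Suppose that none is.

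*First step: stabilization.* Let $\varphi_N\ge0$ be the maximum of $\varphi_t$ on the subspaces of $T_{B_N}$. By Lemma 4.2 (a),
$$\varphi_{N+1}\le\varphi_N-t\dim\ker\big(G^t(F_{N+1})\to G^t(F_N)\big).$$
These maps are therefore eventually injective, and then eventually bijective. After renumbering, assume that they are all bijective, between spaces of dimension $s\ge1$.

Choose $x_1,\dots,x_s\in F_0$ whose differentials form a basis of $G^t(F_0)^*$. The dual bases define derivations $\partial_1,\dots,\partial_s$ of $F_\infty=\bigcup F_N$, and
$$F_{N+1}=F_N(\partial_1F_N,\dots,\partial_sF_N).$$
Lemma 4.2 (b), applied to the forms $dg-\sum\partial_ig\,dx_i$, shows that the $\partial_i$ commute. Their span $G$ has minimal slope $\ge t$ on every model of every $F_N$.

*Second step: algebraicity.* Let $H$ be very ample on $B_0$. Consider the line $O_0=H^{-m}$ in the trivial bundle $H^0(B_0,H^m)^*\otimes K$, and its osculating spaces
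$$O_{j+1}=O_j+\sum_i\partial_iO_j,\qquad O_{-1}=0.$$
They are defined over $F_\infty$, and $\dim O_j\le\binom{j+s}s$.

On a model of some $F_N$ where $O_j$ is a subbundle, its second fundamental form gives a bounded surjection $G\otimes(O_j/O_{j-1})\to O_{j+1}/O_j$. Hence $\mu_{\min}(O_j/O_{j-1})\ge jt-m\deg H$. The union $O_\infty$ is a subspace of a trivial bundle, so
$$0\ge\deg O_\infty\ge\sum_j(jt-m\deg H)\dim(O_j/O_{j-1}).$$
At least half of its dimension thus comes from indices $j\le2m\deg H/t$, and $\dim O_\infty=O(m^s)$.

Let $\kappa\subset F_\infty$ be the field of common constants of the $\partial_i$. Since $O_\infty$ is stable under the $\partial_i$, its reduced echelon basis has entries in $\kappa$. Fix a nonzero section $\sigma_0$ of $H$. The functions $\sigma/\sigma_0^m$, for $\sigma\in H^0(B_0,H^m)$, then span a $\kappa$-space of dimension $O(m^s)$. So $\kappa F_0$ has transcendence degree at most $s$ over $\kappa$.

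The $x_i$ are algebraically independent over $\kappa$. Hence $\kappa_0F_0$ is finite over $\kappa_0(x_1,\dots,x_s)$ for some finitely generated $\kappa_0\subset\kappa$. This field is stable under the $\partial_i$, so it equals $F_\infty$. Therefore $F_\infty=F_N$ for large $N$, and $G$ is the relative tangent space of $F_\infty/\kappa$.

*Third step: logarithmic vector fields.* The field $\kappa$ is algebraically closed in $F_\infty$. By the toroidalization theorem [AKa00, Theorem 2.1], the extension $F_\infty/\kappa$ is induced by a toroidal morphism $\psi:B\to C$ of projective manifolds, where $B$ can be taken above any given model of $F_\infty$.

Let $\Delta$ be the boundary of $C$, and put $\Delta_B=\psi^{-1}(\Delta)_{\rm red}$. The map
$$T_B(-\log\Delta_B)\to\psi^*T_C(-\log\Delta)$$
is surjective, so its kernel $T'$ is a subbundle of rank $s$. We claim that $\deg T'>0$.

Apply Lemma 4.1 to the fibers of $\psi$. Let $\mathfrak o$ be the local ring of a prime divisor of $Y_0$, with absolute value $|\cdot|$. Every $v\in G_1(\mathfrak o)$ lifts to $\mathcal J_\ell(\mathfrak o)$. It is thus the velocity of a jet
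$$\gamma:\operatorname{Spec}\mathfrak o[u]/(u^{\ell+1})\to B$$
along which $\psi$ is constant.

Write a local equation of $\psi^*\Delta$, pulled back from $C$, as $h=xy$, where $x$ defines a component of $\Delta_B$. Along $\gamma$,
$$x=x_0\sum_{i\le\ell}a_iu^i,\qquad y=y_0\sum_{i\le\ell}b_iu^i,\qquad a_0=b_0=1.$$
We have $|x_0a_i|\le1$ and $|y_0b_i|\le1$, and the product of the two sums is $1$ modulo $u^{\ell+1}$.

Let $r=\max_{i\ge1}\max(|a_i|,|b_i|)^{1/i}$, and suppose $r>0$. Let $i_1,i_2\ge0$ be the largest indices with $|a_{i_1}|=r^{i_1}$ and $|b_{i_2}|=r^{i_2}$. Then $i_1+i_2\ge1$, and the coefficient of $u^{i_1+i_2}$ in the product has a unique dominant term. Hence $i_1+i_2>\ell$. Since $r^{i_1+i_2}\le|x_0y_0|^{-1}$, we get in all cases
$$|v(x)/x|=|a_1|\le|h|^{-1/\ell}.$$
Thus the poles of the rational map $G_1\to T'$ are bounded by $\frac1\ell\psi^*\Delta$. Taking determinants gives
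$$\deg T'\ge st-\frac s\ell\deg\psi^*\Delta,$$
which is positive for large $\ell$.

*Fourth step: rational curves.* The maximal destabilizing subsheaf of $T_B$, for the movable class given by the degree, has positive slope. It is therefore a foliation. By [CPa19, Theorem 1.1], a foliation of positive minimal slope for a movable class is algebraic, with rationally connected general leaves. Since $F_\infty$ is admissible, these leaves are not contracted by $B\to X$. So $X$ is uniruled, a contradiction. ∎

## 5. Construction of the isotropic foliation

**5.1. Theorem.** *Let $K$ be a field with a degree and a bounded derivation $D$. Assume that it is generated, as a differential field, by the function field of a non-uniruled model $X$ of dimension $n\ge1$. Then there are a model $B$ above $X$ and a foliation $\mathcal F$ on $B$ such that*

(a) *$D$ is tangent to $\mathcal F$;*

(b) *$\mathcal F\subset T_{B'}$ has minimal slope $\ge0$ for every model $B'$ of $\mathbb C(B)$.*

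*Proof.* Let $\mathcal T\subset\Omega_{K/\mathbb C}$ be the space of forms whose iterates under $\mathcal L$ span a finite dimensional space. The filtration $M_j$ attached to $X$ exhausts $\Omega_{K/\mathbb C}$. By (3.1), a form outside $M_{j_0}$ has linearly independent iterates. So $\mathcal T\subset M_{j_0}$, and $\mathcal T$ is finite dimensional.

We claim that
$$P(F):=G^0(F)^\perp\subset\mathcal T\qquad\text{for every admissible }F.\tag{5.2}$$

Suppose not. On a sufficiently high model of $F$, the bundle $P=P(F)$ has minimal slope $\mu>0$. By Proposition 4.3, there is a model $Y$ above it with
$$\mu_{\min}(\Omega_Y)>-\mu/n.$$
We now use the filtration $M_j$ attached to $Y$. As $\mathbb C(Y)$ is contained in a field generated by derivatives of bounded order of functions on $X$, we have $\dim M_j\le nj+O(1)$. Thus $\dim M_j/M_{j-1}\le n$ for large $j$.

The spaces $P_j=\sum_{i\le j}K\mathcal L^iP\subset M_j$ have unbounded dimension. Consider the least $i$ such that $P_j\subset M_i$. By (3.1), once it has reached $j_0$, it increases by exactly one with $j$. So there is a fixed $a\ge0$ such that, for all large $j$,
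$$P_j\subset M_{j-a},\qquad P_j\not\subset M_{j-a-1}.$$

Fix $j$ large. Lemma 3.2 (a) gives a nonzero bounded map $\mathcal L^j:P\to\operatorname{gr}_{j-a}^Z$. Apply Lemma 3.2 (b) $a$ times. The maps (3.1) involved are bijective, so we obtain a nonzero bounded map
$$P\longrightarrow\operatorname{gr}_j^{Z'}$$
for some model $Z'$ of $K_j$ above $Z$.

Its image has degree at least $\mu$. Its cokernel has rank at most $n-1$, and by Lemma 3.2 (a) it is the image of $\Omega_Y$ under a bounded map. Hence
$$\deg\operatorname{gr}_j^{Z'}\ge\mu-(n-1)\mu/n>0.$$
This contradicts Proposition 3.3 and proves (5.2).

Now let $\mathbb C(X)=F_0\subset F_1\subset\cdots$ be the successive $0$-prolongations. They are admissible, so the $P(F_N)$ form an increasing sequence of subspaces of $\mathcal T$. Choose $N$ with $P(F_{N+1})=P(F_N)$.

This space is defined over $F_{N+1}$. Therefore $\mathcal F=G^0(F_{N+1})$ is an algebraic distribution on a model $B$ of $F_{N+1}$. It is integrable by Lemma 4.2 (b), and (b) holds by construction. The bounded vector $D$ is zero or spans a line of degree $\ge0$, so it belongs to $\mathcal F$. ∎

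**5.3. Corollary.** *Let $A$ be a line bundle on $B$ with $\deg A>0$. Every section of $E^{\rm GG}_{k,m}T_B^*\otimes A^{-1}$ vanishes on the jets tangent to $\mathcal F$ at its regular points. Every section of $(T_B^*)^{\otimes m}\otimes A^{-1}$ vanishes on $\mathcal F$.*

*Proof.* Pull the jet differential back to the tower $\mathcal J_k$ of Lemma 4.1. If it is not zero, take its terms of highest degree along the successive affine bundles. This gives a nonzero section on $Y_0$ of
$$S^{l_1}G_1^*\otimes\dots\otimes S^{l_k}G_k^*\otimes A^{-1}.$$
By Theorem 5.1 (b) and Lemma 2.3, this bundle has maximal slope $\le-\deg A<0$, a contradiction. The same slope bound applies to $(\mathcal F^*)^{\otimes m}\otimes A^{-1}$. ∎

## 6. Application to entire curves

We return to the notation of the introduction. For the standard results of Nevanlinna theory we refer to [NWi14].

**6.1. Proof of Theorem 1.3.** After composing with $\exp$ when necessary, we need only consider curves with $T_{f,A}(r)/\log r\to\infty$. We may also restrict to curves meeting a given affine open set $U\subset X$.

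Each such curve defines a differential homomorphism from the coordinate ring $\mathcal R$ of $J_\infty U$ to the field of meromorphic functions on $\mathbb C$. The zero sets of subsets of $\mathcal R$ define a topology on the set of these curves. It is Noetherian by the Ritt–Raudenbush theorem [Kap57]. By Noetherian induction, it suffices to treat the curves of a dense open subset of an irreducible closed set $\mathcal C$. We call such curves *general*.

The ideal $\mathfrak p$ of $\mathcal C$ is a prime differential ideal. Let $(K,D)$ be the fraction field of $\mathcal R/\mathfrak p$. It is differentially generated by $\mathbb C(X')$, where $X'$ is a desingularization of the Zariski closure of the union of the curves of $\mathcal C$.

If $X'$ is uniruled, take $Z_\alpha=X'$ and $\mathcal F_\alpha=T_{X'}$. On a general member of a covering family of rational curves, $T_{X'}$ is nef and $A$ has positive degree. So all the sections in Definition 1.2 pull back to zero on $X'$.

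Assume now that $X'$ is not uniruled. For every model $Y$ of a subfield of $K$, a general $f\in\mathcal C$ defines a holomorphic map $f_Y:\mathbb C\to Y$. Given a divisor of $Y$, the general $f_Y$ is not contained in it.

Choose an ultrafilter on $[1,\infty)$ containing the complements of all sets of finite measure. Choose also an ultrafilter on $\mathcal C$ containing all dense open sets. Taking limits along them, put
$$\deg L=\lim_f\lim_r\frac{T_{f_Y,L}(r)}{T_{f,A}(r)}.$$
Every $g\in K$ is a fixed rational expression in coordinates and their derivatives. By the logarithmic derivative lemma, $T(r,g(f))\le(C_g+o(1))T_{f,A}(r)$ outside a set of finite measure, with $C_g$ independent of $f$. So the limits are finite. By the first main theorem they define a degree, and $\deg A=1$.

The derivation $D$ is bounded. To see this, take a model on which $[D:1]$ is a morphism to $P(T_Y\oplus\mathcal O)$, and let $N$ be the pull-back of the divisor at infinity. For general $f$, the curve $[f_Y':1]$ does not meet infinity. Its characteristic function for $N$ is therefore
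$$\frac1{2\pi}\int_0^{2\pi}\log^+\|f_Y'(re^{i\theta})\|\,d\theta+O(1)=O\big(\log r+\log^+T_{f,A}(r)\big)$$
outside a set of finite measure. Hence $\deg N=0$.

Theorem 5.1 gives a foliation $\mathcal F$ on a model $B\to X'\to X$. Since $D$ is tangent to $\mathcal F$, so is $f_B$ for general $f$. Let $B^\circ$ be a dense open set on which $\mathcal F$ is regular and its map to $T_X$ has constant rank. The general $f_B$ meets $B^\circ$. Every germ of curve in the image of a local leaf lifts to that leaf, so the image is isotropic by Corollary 5.3. ∎

**6.2. Proof of Theorem 1.4 and Corollary 1.5.** We need only consider the $Z_\alpha$ that contain the lift of an entire curve and are not mapped into $\Sigma$. Submanifolds of isotropic germs are isotropic, so the hypothesis gives $1\le s_\alpha\le p-1$.

Fix such an $\alpha$. Let $Z_k\subset X_k$ be the Zariski closure of the $k$-jets of regular curves in the images of the local leaves of $Z_\alpha^\circ$. It is irreducible, $Z_{k+1}$ maps onto $Z_k$, and
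$$\dim Z_k\le\dim Z_\alpha+k(s_\alpha-1).$$

Let $W_k$ be its induced directed structure. A general point of $Z_{k+1}$ is the tangent direction of a curve in $Z_k$, so $Z_{k+1}\subset P(W_k)$. The vertical part of $W_{k+1}$ has corank at most one. Therefore
$$\operatorname{rank}W_{k+1}\le1+\dim Z_{k+1}-\dim Z_k\le\operatorname{rank}W_k .$$
It follows that $\operatorname{rank}W_k\le s_\alpha\le p-1$ for all large $k$. If $f$ lifts as in Theorem 1.3 (b), then $f_{[k+1]}$ lies in $Z_{k+1}$, so $f_{[k]}$ is tangent to $W_k$. This proves Theorem 1.4.

For Corollary 1.5, let $\Sigma$ be the set of points $x$ where $\omega_x$ vanishes on some $p$-plane. It is Zariski closed because Grassmannians are complete, and it is not all of $X$. ∎

**6.3. Remark.** The hypothesis of Theorem 1.4 is strictly weaker than that of Theorem 1.1. The latter gives nonzero sections of a Schur power of $T_X^*$ with $p$ rows. For $p<n$ there are none on a smooth hypersurface of $\mathbb P^{n+1}$ [BRa90]. On the other hand, on a generic hypersurface of large degree, the jet differentials of [DMR10] exclude all isotropic curves outside a proper subvariety.

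**6.4. Remark.** The hypothesis is optimal for global jet differentials. If $S$ is an isotropic germ of dimension $p$, all the curves of $S$ solve all the equations. Their $k$-jets form a set of dimension $p+k(p-1)$ in $X_k$, whereas the Semple tower of a directed structure of rank $\le p-1$ has dimension at most $k(p-2)+O(1)$.

**6.5. Remark.** Isotropic leaves can be transcendental, as are the leaves of the two canonical foliations of a compact irreducible quotient of the bidisc (see [DRo15]). To reach the GGL conjecture, it remains to show that on a variety of general type, the entire curves lying in isotropic leaves are not Zariski dense. No global jet differential of $X$ can give this, since they all vanish on these leaves.

## References

[AKa00] Abramovich, D., Karu, K.: *Weak semistable reduction in characteristic 0*, Invent. Math. **139** (2000), 241–273.

[BDPP13] Boucksom, S., Demailly, J.-P., Păun, M., Peternell, T.: *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013), 201–248.

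[BMQ16] Bogomolov, F., McQuillan, M.: *Rational curves on foliated varieties*, in Foliation Theory in Algebraic Geometry, Springer (2016), 21–51.

[Bos01] Bost, J.-B.: *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS **93** (2001), 161–221.

[BRa90] Brückmann, P., Rackwitz, H.-G.: *T-symmetrical tensor forms on complete intersections*, Math. Ann. **288** (1990), 627–635.

[CPa19] Campana, F., Păun, M.: *Foliations with positive slopes and birational stability of orbifold cotangent bundles*, Publ. Math. IHÉS **129** (2019), 1–49.

[Dem97] Demailly, J.-P.: *Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials*, Proc. Sympos. Pure Math. **62.2** (1997), 285–360.

[Dem11] Demailly, J.-P.: *Holomorphic Morse inequalities and the Green–Griffiths–Lang conjecture*, Pure Appl. Math. Q. **7** (2011), 1165–1208.

[Dem21] Demailly, J.-P.: *On the locus of higher order jets of entire curves in complex projective varieties*, arXiv:2106.06388.

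[DMR10] Diverio, S., Merker, J., Rousseau, E.: *Effective algebraic degeneracy*, Invent. Math. **180** (2010), 161–223.

[DRo15] Diverio, S., Rousseau, E.: *The exceptional set and the Green–Griffiths locus do not always coincide*, Enseign. Math. **61** (2015), 417–452.

[FWu94] Faltings, G., Wüstholz, G.: *Diophantine approximations on projective spaces*, Invent. Math. **116** (1994), 109–138.

[GGr80] Green, M., Griffiths, P.: *Two applications of algebraic geometry to entire holomorphic mappings*, The Chern Symposium 1979, Springer (1980), 41–74.

[GHX26a] Guo, B., Hou, L., Xie, S.-Y.: *Entire curves on surfaces of log general type*, arXiv:2612.24584.

[GHX26b] Guo, B., Hou, L., Xie, S.-Y.: *A sharp second main theorem for entire curves on surfaces*, arXiv:2612.40979.

[GKP16] Greb, D., Kebekus, S., Peternell, T.: *Movable curves and semistable sheaves*, Int. Math. Res. Not. (2016), 536–570.

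[Kap57] Kaplansky, I.: *An introduction to differential algebra*, Hermann (1957).

[NWi14] Noguchi, J., Winkelmann, J.: *Nevanlinna theory in several complex variables and Diophantine approximation*, Springer (2014).

[QTi26] Qin, X., Tian, Y.: *Hyperbolicity of compact complex manifolds under a two-plane curvature condition*, arXiv:2612.51168.
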